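\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fvs}{\textup{fvs}}
\newcommand{\cfvs}{\textup{cfvs}}
\newcommand{\vc}{\textup{vc}}
\newcommand{\cvc}{\textup{cvc}}
\newcommand{\ex}{\textup{ex}}
\newcommand{\HH}{{\cal H}}
\newcommand{\FF}{{\cal F}}

\begin{document}

\title{The Price of Connectivity for Feedback Vertex Set in Every Finitely Defined Graph Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We compare the minimum size $\fvs(G)$ of a feedback vertex set with the minimum size $\cfvs(G)$ of a connected one, for connected graphs $G$ that exclude an arbitrary finite family $\HH$ of induced subgraphs. We characterize the families for which $\cfvs(G)-\fvs(G)$ is bounded. For every other family there are graphs with $\cfvs(G)$ arbitrarily large and at least $\frac43\fvs(G)$, and the constant $\frac43$ is best possible. We also show that the supremum of $\cfvs(G)/\fvs(G)$ is rational or infinite, and that it can be computed from $\HH$. This answers a question of Belmonte, van~'t Hof, Kami\'nski and Paulusma. One of our tools applies to all hereditary classes and to many other transversals. It implies that, for every $t<2$, the graphs whose price of connectivity for vertex cover is hereditarily at most $t$ have finitely many minimal forbidden induced subgraphs. This was known for $t\leq 3/2$.
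\end{abstract}

\section{Introduction}

A smallest set of vertices that meets all edges or all cycles of a graph may be scattered over the graph. If we insist on a \emph{connected} set, meaning one that induces a connected subgraph, then we may need many more vertices. The \emph{price of connectivity} is the largest factor by which the optimum can grow within a given class of graphs. The main aim in this area is to read off this price from the forbidden induced subgraphs of the class. A graph is \emph{$\HH$-free} if none of its induced subgraphs is isomorphic to a member of $\HH$, and a class is \emph{hereditary} if it is closed under vertex deletion. We write $P_n$, $C_n$ and $K_n$ for the path, cycle and complete graph on $n$ vertices, $K_{m,n}$ for the complete bipartite graph, and $+$ for disjoint union.

The notion is due to Cardinal and Levy~\cite{CL}, who compared the vertex cover number $\vc(G)$ with its connected variant $\cvc(G)$. Their ratio is always less than~$2$. Camby, Cardinal, Fiorini and Schaudt~\cite{CCFS} called a graph \emph{PoC-near-perfect with threshold $t$} if the ratio is at most $t$ for all of its connected induced subgraphs with an edge. They found a finite list of forbidden induced subgraphs for each $t\leq 3/2$. They also began the study of the critical graphs that can occur in such lists, which Camby~\cite{Ca} continued. Zverovich~\cite{Zv} and Camby and Schaudt~\cite{CS} obtained results of the same kind for dominating set.

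Belmonte, van~'t Hof, Kami\'nski and Paulusma~\cite{BHKP} considered \emph{feedback vertex sets}, which are the sets that meet every cycle. Let $\fvs(G)$ be the minimum size of such a set and $\cfvs(G)$ the minimum size of a connected one; both are $0$ for a tree. The \emph{poc-fvs} of a class is the supremum of $\cfvs(G)/\fvs(G)$ over its connected graphs with a cycle, or $1$ if there are none. In the terminology of~\cite{HJMP}, it is \emph{identical} if it equals $1$, \emph{additive} if $\cfvs(G)-\fvs(G)$ is bounded, and \emph{multiplicative} if it is finite. Belmonte et al.\ characterized the multiplicative case for all finite families $\HH$. For a single forbidden graph $H$ they proved a tetrachotomy: the poc-fvs is identical, additive or multiplicative exactly when $H$ is an induced subgraph of $P_3$, of some $P_5+sP_1$ or $sP_3$, or of a path, respectively, and it is unbounded otherwise. They asked for an extension of this tetrachotomy to all finite families.

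Hartinger et al.~\cite{HJMP} gave similar classifications for other cycle transversals, again with one forbidden graph. Chiarelli et al.~\cite{CHJMP} used additive bounds to design polynomial-time algorithms for connected transversals.

\subsection{Our Results}

We answer the question of Belmonte et al. Throughout, $\HH$ is a finite family of graphs, and $h\geq 2$ is an upper bound on the number of vertices of its members.

The \emph{butterfly} $B_{i,j,k}$ consists of disjoint cycles $C_i$ and $C_j$ and a path of length $k$ from one to the other. The family $\HH$ \emph{covers} the pair $(i,j)$ if $B_{i,j,2h+1}$ is not $\HH$-free. Any larger length may replace $2h+1$ here~\cite[Observation~1]{BHKP}. By~\cite[Theorem~1]{BHKP}, the poc-fvs for $\HH$-free graphs is finite if and only if $\HH$ covers every pair $(i,j)$ with $i,j\geq 3$. We show that only one further kind of graph stands in the way of an additive bound.

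\begin{definition}\label{d-bouquet}
A \emph{petal} is a pair $(R,A)$, where $R$ is a connected graph with $\fvs(R)=1$, and $A\subseteq V(R)$ is a nonempty set such that $R-a$ has a cycle for every $a\in A$. A \emph{bouquet} with $k\geq 2$ petals is built as follows. Take disjoint copies $(R_1,A_1),\ldots,(R_k,A_k)$ of a petal, and $k$ new disjoint paths $u_i\cdots v_i$ of the same length $\ell\geq 0$. Join each $u_i$ to all vertices of $A_i$. Finally, either identify $v_1,\ldots,v_k$ or make them pairwise adjacent.
\end{definition}

Our first main result, proved in Section~\ref{s-additive}, is the following.

\begin{theorem}\label{t-additive}
For a finite family $\HH$, the following are equivalent:
\begin{enumerate}[(i)]
\item there is a constant $c$ with $\cfvs(G)\leq \fvs(G)+c$ for all connected $\HH$-free graphs $G$;
\item $\HH$ covers every pair, and no bouquet with $h$ petals is $\HH$-free;
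\item $\cfvs(G)$ is bounded on the connected $\HH$-free graphs with $\cfvs(G)\geq\frac43\fvs(G)$.
\end{enumerate}
The equivalence fails if $\frac43$ is replaced by any larger number.
\end{theorem}

In particular, the worst-case difference $\cfvs(G)-\fvs(G)$ cannot tend to infinity at a sublinear rate in $\fvs(G)$.

As an illustration, we recover the additive bounds of~\cite{BHKP}. A petal is connected and not complete, so a bouquet with $s$ petals contains an induced $sP_3$. A petal also has an edge with exactly one end in $A$, so a bouquet with $s+2$ petals contains an induced $P_5+sP_1$. The graphs $L_k$ that give the lower bound in~\cite{BHKP} are bouquets whose petal consists of two triangles with a common vertex.

To determine the exact price we need to know the graphs on which it is attained. Here we can be more general. Let $\FF$ be a possibly infinite family of connected graphs, each with an edge. A \emph{transversal} of $G$ is a set $S$ such that $G-S$ is $\FF$-free. Let $\tau(G)$ and $\tau_c(G)$ be the minimum sizes of a transversal and of a connected transversal. Following~\cite{CCFS}, a connected graph with $\tau>0$ is \emph{$\FF$-critical} if its ratio $\tau_c/\tau$ exceeds that of every proper connected induced subgraph with $\tau>0$. The price of connectivity of a hereditary class is the supremum of the ratios of its critical graphs.

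We call $\FF$ \emph{$r$-sparse} if $K_{r+1}$ is not $\FF$-free and, for some $j$ with $0\leq j<r$, the graph $K_{j,n}$ is $\FF$-free for all $n$ while $K_{j+1,r}$ is not. Such an $r$ exists as soon as some complete graph and some complete bipartite graph are not $\FF$-free. This includes deletion to planar graphs, to bounded treewidth and to bounded degree. We can take $r=1$ for vertex cover and $r=2$ for feedback vertex set. Section~\ref{s-critical} contains the proofs of the next two statements.

\begin{theorem}\label{t-critical}
If $\FF$ is $r$-sparse, then every $\FF$-critical graph is $\{K_{r+3},K_{r+3,r+3}\}$-free. In particular, every hereditary class has the same poc-fvs as its subclass of $\{K_5,K_{5,5}\}$-free graphs.
\end{theorem}

\begin{corollary}\label{c-vc}
For every real $t\in[1,2)$, the PoC-near-perfect graphs with threshold $t$ have finitely many minimal forbidden induced subgraphs. Hence they can be recognized in polynomial time.
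\end{corollary}

In Section~\ref{s-compute} we use Theorem~\ref{t-critical} to prove our second main result.

\begin{theorem}\label{t-compute}
For every finite family $\HH$, the poc-fvs for $\HH$-free graphs is rational or infinite. There is an algorithm that, given $\HH$, computes this value and decides whether the poc-fvs is identical, additive, multiplicative or unbounded.
\end{theorem}

\subsection{Future Work}

Our answer in the identical case is an algorithm rather than an explicit list of obstructions, and we have made no attempt to make it efficient. Such a list would be of interest.

We do not know whether statements~(i) and~(iii) of Theorem~\ref{t-additive} are equivalent for all hereditary classes. We also leave open what happens for odd cycle transversal. Our proofs rely on the fact that a transversal contains almost all of one side of every complete bipartite subgraph, and this fails for odd cycles.

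\section{Proof of Theorem~\ref{t-additive}}\label{s-additive}

We will grow a connected set that stays close to being part of a minimum feedback vertex set. Excluding bouquets ensures that, once the set cannot be extended for free, only a bounded number of components outside it contain a cycle. At bounded cost we can then push these components away from any chosen vertex. Excluding butterflies ensures that they disappear after a bounded number of rounds.

In all lemmas of this section we assume that $\HH$ covers every pair. Constants depend only on $\HH$ unless stated otherwise. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A component is \emph{cyclic} if it contains a cycle.

A graph is \emph{reduced} if it is connected, has minimum degree at least~$2$, and is not a cycle. Deleting a vertex of degree~$1$ changes neither $\fvs$ nor $\cfvs$, so it suffices to prove upper bounds for reduced graphs. A \emph{branch vertex} has degree at least~$3$. A \emph{thread} of a reduced graph is a maximal path of vertices of degree~$2$, and its \emph{ends} are the one or two branch vertices adjacent to it. A \emph{knot} is a set that induces either a cycle or the tree consisting of three paths of length $h$, its \emph{legs}, that start at a common centre.

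Our first lemma adapts the diameter argument of~\cite{BHKP}.

\begin{lemma}\label{l-distance}
There is a constant $L$ with the following properties.
\begin{enumerate}[(i)]
\item Any two knots of a connected $\HH$-free graph are at distance less than $L$.
\item In a reduced $\HH$-free graph, the ball of radius $h$ around a branch vertex contains a knot of size at most $3h+1$, and any two branch vertices are at distance less than $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_0p_1\cdots p_m$ be a shortest path from a knot $X$ to a knot $Y$, and suppose that $m\geq (h+3)^2+2$. If $p_1$ has at least two neighbours in $X$, replace $X$ by an induced cycle through $p_1$ in $X\cup\{p_1\}$. Otherwise, if $X$ is a cycle, keep it. In the remaining case keep two legs of $X$ and the path from the centre to $p_0$ along the third leg. Treat $Y$ in the same way. We obtain an induced subgraph $J$ that consists of a path of length at least $(h+3)^2$ with a cycle or a pair of legs at each end.

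Join the tips of each such pair of legs by a new edge. The result is a butterfly, so it contains an induced copy of some $H\in\HH$. A component of this copy that uses a new edge is too small to reach the centre of the legs, and so it is a path. The long path of $J$ has at least $h+3$ consecutive internal vertices outside the copy, and we can move these at most two components there. This gives an induced copy of $H$ in $J$, a contradiction.

Now consider the ball of radius $h$ around a branch vertex of a reduced graph. If it contains a cycle, then it contains an induced cycle of length at most $2h+1$. Otherwise it induces a tree with all leaves at depth $h$, which contains a knot of size $3h+1$. So we can take $L=(h+3)^2+2+2h$. \qed
\end{proof}

For a finite hypergraph with nonempty edges, let $\nu$ be the maximum number of pairwise disjoint edges. Let $\lambda\geq 2$ be an upper bound on the size of any collection of edges in which every two have a common vertex that lies in no other edge of the collection. Ding, Seymour and Winkler~\cite{DSW} proved that some set of at most $11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\nu}^2$ vertices meets every edge. We also use Tur\'an's theorem: a graph with $n$ vertices and at most $dn$ edges has an independent set of size at least $n/(2d+1)$.

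\begin{lemma}\label{l-hit}
Let $S$ be a feedback vertex set of an $\HH$-free graph $J$. Let ${\cal X}$ be a family of nonempty vertex sets of size at most $d$, no $q$ of which are pairwise anticomplete. Then there is a set $Z$, of size bounded in terms of $d$, $q$ and $\HH$, such that every member of ${\cal X}$ meets $Z$ or meets a component of $J[S]$ that meets $N[Z]$.
\end{lemma}

\begin{proof}
Contract each component of $J[S]$ to a vertex, and call the resulting graph $J^\circ$. Its vertices are partitioned into an independent set $S^\circ$ and the forest $F=J-S$. For $X\in{\cal X}$, let $X^\circ$ be its image in $J^\circ$ and put
\[
e(X)=X^\circ\cup N(X^\circ\cap S^\circ).
\]
A set that meets every $e(X)$ yields a suitable set $Z$, by choosing one preimage of each of its vertices. It therefore suffices to bound $\nu$ and $\lambda$ for the hypergraph with edges $e(X)$.

Suppose that $e(X_1),\ldots,e(X_n)$ are pairwise disjoint. Then so are $X_1,\ldots,X_n$, and every edge between two of these sets lies in $F$. As $F$ is a forest, there are fewer than $dn$ such edges. Hence at least $n/(2d+1)$ of the sets are pairwise anticomplete, and $\nu<q(2d+1)$.

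Suppose next that for all $1\leq i<j\leq n$ there is a vertex $z_{ij}$ that lies in $e(X_i)$ and $e(X_j)$ and in no other $e(X_m)$. These vertices are distinct, so at most $dn$ of them lie in $X_1^\circ\cup\cdots\cup X_n^\circ$. By Tur\'an's theorem we can keep $n/(2d+1)$ indices so that none does. Then $z_{ij}$ has a neighbour in $X_i^\circ\cap S^\circ$ and a neighbour in $X_j^\circ\cap S^\circ$, and so it belongs to $F$. Order each $X_i^\circ$ and fix a proper $2$-colouring of $F$. Colour the pair $i<j$ by the positions of these two neighbours and by the colour of $z_{ij}$.

Let $p\geq 2$. If $n$ is large in terms of $d$ and $p$, then Ramsey's theorem gives $2p$ indices, say $1,\ldots,2p$, whose pairs all have the same colour. Thus there are vertices $s_m\in X_m^\circ\cap S^\circ$ such that $z_{ij}$ is adjacent to $s_i$ and $s_j$ whenever $i\leq p<j$. It is not adjacent to $s_m$ for $m\notin\{i,j\}$, because $z_{ij}\notin e(X_m)$. In particular, the $s_m$ are distinct. Both the $s_m$ and the $z_{ij}$ form independent sets, so together they induce the graph obtained from $K_{p,p}$ by subdividing each edge once. For large $p$, this graph contains an induced butterfly whose path has length at least $L$. The preimage of this butterfly is a connected induced subgraph of $J$ with two induced cycles at distance at least $L$. This contradicts Lemma~\ref{l-distance}, so $\lambda$ is bounded. \qed
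\end{proof}

The next exchange argument explains why petals arise.

\begin{lemma}\label{l-petal}
Let $J$ be a graph, and let $A$ be a set of vertices none of which lies in a minimum feedback vertex set of $J$. Then every cyclic component of $J$ that meets $A$ has an induced subgraph $R$ such that $(R,A\cap V(R))$ is a petal.
\end{lemma}

\begin{proof}
Let $S$ be a minimum feedback vertex set. Take a shortest path from $A$ to $S$ in the given component, and let $b\in S$ be its last vertex. Let $R$ be the component of $J-(S\setminus\{b\})$ that contains $b$. Then $R$ meets $A$, and $\fvs(R)=1$ by the minimality of $S$. If $R-a$ were a forest for some $a\in A\cap V(R)$, then $(S\setminus\{b\})\cup\{a\}$ would be a minimum feedback vertex set of $J$. \qed
\end{proof}

In the remaining three lemmas we also assume that no bouquet with $h$ petals is $\HH$-free.

Petals can be arbitrarily large, but $\HH$ only sees small parts of them. The \emph{type} of a pair $(R,A)$ is the set of isomorphism classes of the pairs $(R[Y],A\cap Y)$ with $|Y|\leq h$. There are finitely many types; let $q$ be $h$ times their number. By choosing one set $Y$ for each class and taking the union, we find a constant $d$ such that every petal $(R,A)$ has a set $X$ of at most $d$ vertices for which $(R[X],A\cap X)$ has the same type as $(R,A)$. We call $X$, and also this pair, a \emph{sample} of the petal. A \emph{mixed bouquet} is obtained by applying the construction of Definition~\ref{d-bouquet} to arbitrary pairs $(R_i,A_i)$.

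\begin{lemma}\label{l-copy}
A mixed bouquet built from $q$ petals, or from samples of $q$ petals, is not $\HH$-free.
\end{lemma}

\begin{proof}
It suffices to consider samples. Some $h$ of the petals, say the first $h$, have the same type. Build a bouquet from $h$ copies of the first petal, with the same path length and the same final step as in the mixed bouquet. It contains an induced copy of some $H\in\HH$. For each $i$, replace the part of this copy in the $i$th petal by an isomorphic part of the $i$th sample. The isomorphisms preserve adjacency to $u_i$, so we get an induced copy of $H$ in the mixed bouquet. \qed
\end{proof}

Let $G$ be a reduced $\HH$-free graph. The \emph{excess} of a set $W\subseteq V(G)$ is
\[
\ex(W)=|W|+\fvs(G-W)-\fvs(G).
\]
If $S$ is a minimum feedback vertex set of $G-W$ and $W'\supseteq W$, then
\begin{equation}\label{e-excess}
\ex(W')\leq \ex(W)+|W'\setminus(W\cup S)|.
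\end{equation}
A nonempty connected set $W$ is \emph{saturated} if no vertex of $N(W)$ lies in a minimum feedback vertex set of $G-W$. By~(\ref{e-excess}), every nonempty connected set can be extended, one vertex at a time, to a saturated set without increasing its excess.

\begin{lemma}\label{l-few}
There is a constant $c_1$ such that $G-W$ has at most $c_1$ cyclic components whenever $W$ is saturated.
\end{lemma}

\begin{proof}
Suppose that there are $n$ cyclic components, where $n$ is sufficiently large. Each of them meets $N(W)$. Lemma~\ref{l-petal} gives pairwise anticomplete induced subgraphs $R_1,\ldots,R_n$ that form petals with $N(W)$. If $u\in W$ has a neighbour in $R_i$, then $(R_i,N(u)\cap V(R_i))$ is also a petal. By Lemma~\ref{l-copy}, every vertex of $W$ therefore has neighbours in fewer than $q$ of the $R_i$.

Let $T\subseteq W$ be a minimal connected set that contains a neighbour of every $R_i$. Take two vertices at maximum distance in $G[T]$. Neither is a cut vertex of $G[T]$, so each is the only neighbour in $T$ of some $R_i$. Applying Lemma~\ref{l-distance} to the graph induced by $T$ and these two subgraphs shows that $G[T]$ has diameter less than $L$.

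Fix $w\in T$, and let $M_i=p_i^0p_i^1\cdots$ be a shortest path in $G[T]$ from $N(V(R_i))\cap T$ to $w$. Only its first vertex has a neighbour in $R_i$, and it has neighbours in fewer than $Lq$ of the $R_j$. By the theorems of Tur\'an and Ramsey, we can keep $q+2$ indices, renamed $0,\ldots,q+1$, such that:
\begin{itemize}
\item the paths have the same length, and $M_i$ has no neighbour in $R_j$ for $j\neq i$;
\item for $i<j$, whether $p_i^a$ and $p_j^b$ are equal, adjacent or neither depends only on $(a,b)$.
\end{itemize}
Let $a$ be least such that, for some $i\neq j$, the vertex $p_i^a$ is equal or adjacent to a vertex of $M_j$. It exists because all paths end in $w$. No $p_i^a$ lies on another path. For $a=0$ this follows from the first property, and for $a>0$ it follows from the choice of $a$. Hence the paths $p_i^0\cdots p_i^a$ are disjoint, and only their last vertices can be adjacent to each other.

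If these last vertices are pairwise adjacent, then the paths together with the $R_i$ induce a mixed bouquet. Otherwise they are pairwise non-adjacent, and there is some $b>a$ such that $p_i^a$ is adjacent to $p_j^b$ for all $i<j$, or for all $i>j$. Accordingly, $p_{q+1}^b$ or $p_0^b$ is a common neighbour of $p_1^a,\ldots,p_q^a$. It has no other neighbour in these $q$ subpaths and none in $R_1,\ldots,R_q$, so we again obtain an induced mixed bouquet. Both cases contradict Lemma~\ref{l-copy}. \qed
\end{proof}

\begin{lemma}\label{l-clear}
There is a constant $c_2$ with the following property. Let $W$ be a connected set that contains a branch vertex, and let $x\in V(G)$. Then there is a saturated set $W'\supseteq W$ with $\ex(W')\leq\ex(W)+c_2$ such that no cyclic component of $G-W'$ meets $N[x]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-distance}, we can connect any branch vertex to $W$ by adding at most $L$ vertices. If $x$ lies in a thread, it suffices to connect the ends of this thread to $W$ and to saturate. So let $x$ be a branch vertex. We may assume that $x\in W$.

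Let $S$ be a minimum feedback vertex set of $J=G-W$. Let ${\cal R}$ consist of all induced subgraphs $R$ of $J$ for which $(R,N(x)\cap V(R))$ is a petal, and choose a sample of each. No $q$ of these samples are pairwise anticomplete, since together with $x$ they would contradict Lemma~\ref{l-copy}. Apply Lemma~\ref{l-hit} to the samples to obtain a set $Z$ of bounded size.

Form $Z'$ from $Z$ by replacing each vertex that lies in a thread of $G$ by the ends of that thread. Let $U$ consist of $Z'$ and all components of $J[S]$ that meet $N_G[Z']$. We claim that $U$ meets every $R\in{\cal R}$. For some $z\in Z$, the graph $R$ contains a vertex $v$ that equals $z$ or lies in a component of $J[S]$ meeting $N[z]$. If $z$ is a branch vertex, then $v\in U$. Suppose that $z$ lies in a thread. If $v$ lies in the same thread, then $R$ contains an end of it, since $R$ is connected and has a cycle. If not, then the component of $J[S]$ that contains $v$ contains an end of the thread, and $v\in U$. This proves the claim.

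Connect each vertex of $Z'$ to $W$, add $U$, and extend the resulting connected set to a saturated set $W'$. By~(\ref{e-excess}), the excess grows by at most $L|Z'|$. By Lemma~\ref{l-petal}, a cyclic component of $G-W'$ that meets $N(x)$ would contain a member of ${\cal R}$. This is impossible, as $U\subseteq W'$. \qed
\end{proof}

We now combine these lemmas by means of the path-growing argument of Gy\'arf\'as~\cite{Gy}.

\medskip\noindent
{\bf Theorem~\ref{t-additive}.}
{\it For a finite family $\HH$, the following are equivalent:
\begin{enumerate}[(i)]
\item there is a constant $c$ with $\cfvs(G)\leq \fvs(G)+c$ for all connected $\HH$-free graphs $G$;
\item $\HH$ covers every pair, and no bouquet with $h$ petals is $\HH$-free;
\item $\cfvs(G)$ is bounded on the connected $\HH$-free graphs with $\cfvs(G)\geq\frac43\fvs(G)$.
\end{enumerate}
The equivalence fails if $\frac43$ is replaced by any larger number.}

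\begin{proof}
Statement~(i) implies~(iii), with the bound $4c$.

\medskip\noindent
{\it (iii) implies (ii).}
If $\HH$ does not cover $(i,j)$, then $B_{i,j,k}$ is $\HH$-free for all large $k$. It has $\fvs=2$ and $\cfvs=k+1$, so (iii) fails.

Suppose that a bouquet with $h$ petals is $\HH$-free. Then so is the corresponding bouquet with any number $k\geq h$ of petals, since any $h$ of its vertices lie in a sub-bouquet with $h$ petals. A connected feedback vertex set meets every $R_i$. It therefore contains all paths $u_i\cdots v_i$ and a vertex of each $A_i$, and hence at least two vertices of each $R_i$. On the other hand, we get a feedback vertex set by taking all $u_i$, one vertex of each $R_i$ and, if they form a clique, all $v_i$. This gives the following bounds.
\[
\begin{array}{l|c|c}
 & \ell=0 & \ell\geq 1\\ \hline
v_i\text{ identified}\ & \ \fvs\leq k+1,\ \ \cfvs\geq 2k+1\ & \ \fvs\leq 2k,\ \ \cfvs\geq 3k\\
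v_i\text{ adjacent} & \fvs\leq 2k,\ \ \cfvs\geq 3k & \ \fvs\leq 3k,\ \ \cfvs\geq 4k
\end{array}
\]
In each case (iii) fails.

\medskip\noindent
{\it (ii) implies (i).}
Let $G$ be a reduced $\HH$-free graph. By Lemma~\ref{l-distance}, some connected set of bounded size contains a branch vertex and a knot $X$. Apply Lemma~\ref{l-clear} to each vertex of $X$ in turn. We get a saturated set $W_0$ of bounded excess such that every cyclic component of $G-W_0$ is anticomplete to $X$. We construct saturated sets $W_0\subseteq W_1\subseteq\cdots$ with $\ex(W_{i+1})\leq\ex(W_i)+c_1c_2$ and with the following property.
\begin{itemize}
\item[$(*)$] For every cyclic component $Q$ of $G-W_i$ there is a connected set $M\supseteq X$, disjoint from $Q$, such that exactly one vertex $y_Q$ of $M$ has a neighbour in $Q$, and the distance from $X$ to $y_Q$ in $G[M]$ is at least $i$.
\end{itemize}
For $i=0$, let $M$ consist of $X$ and a shortest path from $X$ to $N(V(Q))$.

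Given $W_i$, there are at most $c_1$ vertices $y_Q$ by Lemma~\ref{l-few}. Apply Lemma~\ref{l-clear} to each of them in turn to obtain $W_{i+1}$. A cyclic component $Q'$ of $G-W_{i+1}$ lies in a cyclic component $Q$ of $G-W_i$ and avoids $N[y_Q]$. Extend the set $M$ of $Q$ by a shortest path in $G[V(Q)\cup\{y_Q\}]$ from $y_Q$ to $N(V(Q'))$. This path has positive length, and its last vertex is the only vertex of the extended set with a neighbour in $Q'$. Since $M\setminus\{y_Q\}$ is anticomplete to $Q$, this vertex is at distance at least $i+1$ from $X$ in the extended set. So $(*)$ is maintained.

If $G-W_L$ had a cyclic component $Q$, then $X$ and an induced cycle of $Q$ would be at distance more than $L$ in $G[M\cup V(Q)]$, contrary to Lemma~\ref{l-distance}. Hence $W_L$ is a connected feedback vertex set. Its size is $\fvs(G)+\ex(W_L)$, and $\ex(W_L)\leq\ex(W_0)+Lc_1c_2$ is bounded.

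\medskip\noindent
{\it Sharpness.}
Let $R$ consist of two $4$-cycles with one common vertex $b$, and let $A=V(R)\setminus\{b\}$. Consider the bouquets built from this petal with $\ell=1$ and pairwise adjacent $v_i$. Let ${\cal G}$ be the class of their induced subgraphs. By the table above, its poc-fvs is not additive.

We first show that ${\cal G}$ is defined by a finite family. Let $G$ be a minimal graph outside ${\cal G}$, choose a vertex $z$, and embed $G-z$ in one of the bouquets. Each of the nine vertices of $V(R_i)\cup\{u_i,v_i\}$ is unused, adjacent to $z$, or non-adjacent to $z$. Record how many indices $i$ show each of these $3^9$ patterns. If the vector of one minimal graph is coordinatewise at most that of another, then the first is an induced subgraph of the second, and so they are isomorphic. By Dickson's lemma there are finitely many minimal graphs.

It remains to show that $\cfvs(G)\leq\frac43\fvs(G)+8$ for every connected $G\in{\cal G}$. Let $G$ contain $m$ of the $v_i$. If $m=0$, then $G$ has at most eight vertices, so let $m\geq1$. Let $G_i$ be the part of $G$ in $V(R_i)\cup\{u_i\}$. If $G_i$ is nonempty, then $G$ contains $u_i$ and $v_i$. One of the $4$-cycles of $R_i$ together with $u_i$ induces a graph with $\fvs=2$. Hence, if $G_i$ has a cycle but fewer than eight vertices, it has a minimum feedback vertex set that consists of $u_i$ and at most one neighbour of $u_i$. If $G_i$ has all eight vertices, then $\fvs(G_i)=2$, and $u_i$, $b$ and a common neighbour form a feedback vertex set of $G_i$. Let $p\leq m$ be the number of indices of the second kind. Then
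\[
\cfvs(G)\leq m+\sum_i\fvs(G_i)+p,\qquad
\fvs(G)\geq m-2+\sum_i\fvs(G_i)\geq 3p-2.
\]
Thus $\cfvs(G)\leq \fvs(G)+2+p\leq\frac43(\fvs(G)+2)$. \qed
\end{proof}

\section{Proofs of Theorem~\ref{t-critical} and Corollary~\ref{c-vc}}\label{s-critical}

In a large clique or biclique, the vertices of a minimum transversal are cheap to connect. We show that the ratio does not drop either when some of them are deleted, together with what hangs from them, or when we keep little else.

\medskip\noindent
{\bf Theorem~\ref{t-critical}.}
{\it If $\FF$ is $r$-sparse, then every $\FF$-critical graph is $\{K_{r+3},K_{r+3,r+3}\}$-free. In particular, every hereditary class has the same poc-fvs as its subclass of $\{K_5,K_{5,5}\}$-free graphs.}

\begin{proof}
Let $G$ be $\FF$-critical, let $S$ be a minimum transversal, and put $\rho=\tau_c(G)/\tau(G)\geq1$. For a connected induced subgraph $J$ with $\tau(J)>0$, put $\sigma(J)=\tau_c(J)-\rho\tau(J)$. Then $\sigma(G)=0$, and $\sigma(J)<0$ for $J\neq G$.

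In each case below we choose a connected set $C$ such that $G[C]$ is not $\FF$-free, and a set $A\subseteq S\cap N(C)$. Call a connected induced subgraph $J$ \emph{tight} if it contains $C$ and $S\cap V(J)$ is a minimum transversal of $J$. For such a $J$ and $a\in A\cap V(J)$, let $J_a$ be the component of $J-a$ that contains $C$, and let $D_a$ be the set of vertices in the other components. Put $p_a=1+\tau(J[D_a])$. Let $q_a$ be the minimum size of a connected transversal of $J[D_a\cup\{a\}]$ that contains $a$, and put $w_a=q_a-\rho p_a$. We use three facts.
\begin{enumerate}[(a)]
\item The graph $J_a$ is tight and $\tau(J)=\tau(J_a)+p_a$. Indeed, $a$ lies in a minimum transversal of $J$, and $\tau$ is additive over components because the members of $\FF$ are connected.
\item If $J[D_a]$ is $\FF$-free, then $p_a=q_a=1$ and $w_a=1-\rho$.
\item If $a,b\in A\cap V(J)$ are distinct, then $b\in V(J_a)$, since $b$ has a neighbour in $C$. Hence $D_a\cup\{a\}$ and $D_b\cup\{b\}$ are disjoint, and $ab$ is the only possible edge between them.
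\end{enumerate}

\noindent
{\it Case 1. $G$ contains $K_{r+3}$.}\\
At most $r$ vertices of this clique lie outside $S$. Let $A=\{a,b\}$ consist of two of its vertices in $S$, let $C$ consist of the other $r+1$, and take $J=G$. Every connected transversal of $J_a$ meets $C$, and so contains a neighbour of $a$. Thus $\tau_c(G)\leq\tau_c(J_a)+q_a$, and by~(a),
\[
0=\sigma(G)\leq\sigma(J_a)+w_a<w_a.
\]
Likewise $w_b>0$. By~(b), neither $G[D_a]$ nor $G[D_b]$ is $\FF$-free. Let $J'=G[D_a\cup D_b\cup\{a,b\}]$. A connected transversal of $J'$ meets $D_a$ and $D_b$, so by~(c) it contains $a$ and $b$ and has size at least $q_a+q_b$. As $\tau(J')\leq p_a+p_b$, we get $\sigma(J')\geq w_a+w_b>0$, a contradiction.

\medskip\noindent
{\it Case 2. $G$ contains an induced $K_{r+3,r+3}$.}\\
Let $j$ be as in the definition of $r$-sparse. The only transversals of $K_{j+2,r+2}$ with at most two vertices are the pairs in its smaller side, since any other such set leaves a $K_{j+1,r}$. These pairs are not connected, so $\rho\geq 3/2$.

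As $K_{r,r}$ is not $\FF$-free, one side of the $K_{r+3,r+3}$ has at most $r-1$ vertices outside $S$. Let $A$ consist of three vertices of $S$ in this side. Let $C$ consist of the other $r$ vertices of this side and a set $Y$ of $r$ vertices of the opposite side. For a tight graph $J$, let $\tau^*(J)$ be the minimum size of a connected transversal that meets $Y$, and put $\sigma^*(J)=\tau^*(J)-\rho\tau(J)$. Every transversal meets $C$, so
\begin{equation}\label{e-star}
\sigma(J)\leq\sigma^*(J)\leq\sigma(J)+1.
\end{equation}
Each $a\in A\cap V(J)$ is adjacent to all of $Y$, so $\tau^*(J)\leq\tau^*(J_a)+q_a$. By~(a),
\begin{equation}\label{e-step}
\sigma^*(J_a)\geq\sigma^*(J)-w_a.
\end{equation}

We claim that $\min\{w_a,w_b\}\leq-1/2$ for any distinct $a,b\in A\cap V(J)$. If $J[D_a]$ or $J[D_b]$ is $\FF$-free, this follows from~(b). Otherwise choose $y\in Y$ and let $J'=J[D_a\cup D_b\cup\{a,y,b\}]$. The only path in $J'$ from $a$ to $b$ is $ayb$, and every connected transversal contains it. Hence $\tau_c(J')\geq q_a+q_b+1$, while $\tau(J')\leq p_a+p_b$. So $0>\sigma(J')\geq w_a+w_b+1$, which proves the claim.

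Since $|A|=3$, we can apply the claim and~(\ref{e-step}) twice, starting from $G$. We reach a tight graph $J\neq G$ with $\sigma^*(J)\geq\sigma^*(G)+1\geq1$. By~(\ref{e-star}) we have $\sigma(J)\geq0$, a contradiction.

\medskip\noindent
The last statement of the theorem holds because every connected graph with a cycle has a critical induced subgraph whose ratio is at least as large. \qed
\end{proof}

For the corollary we need two known results. For all $\ell$ and $s$, the length of a path, induced or not, in a $\{P_\ell,K_s,K_{s,s}\}$-free graph is bounded~\cite{ALR,GRS}. Moreover, every infinite set of graphs with a common bound on the length of their paths has two members one of which is an induced subgraph of the other~\cite{Di}.

\medskip\noindent
{\bf Corollary~\ref{c-vc}.}
{\it For every real $t\in[1,2)$, the PoC-near-perfect graphs with threshold $t$ have finitely many minimal forbidden induced subgraphs. Hence they can be recognized in polynomial time.}

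\begin{proof}
Every minimal forbidden induced subgraph is $\{K_2\}$-critical, and so it is $\{K_4,K_{4,4}\}$-free by Theorem~\ref{t-critical}. Choose $k$ with $2-1/k>t$. Since $\vc(P_{2k+1})=k$ and $\cvc(P_{2k+1})=2k-1$, every minimal forbidden induced subgraph is also $P_{2k+2}$-free. None of them is an induced subgraph of another, so by the two results above there are finitely many. \qed
\end{proof}

\section{Proof of Theorem~\ref{t-compute}}\label{s-compute}

Lozin and Razgon~\cite{LR} proved that a class defined by a finite family of forbidden induced subgraphs has bounded treewidth if and only if the family contains a complete graph, a complete bipartite graph, a tripod and the line graph of a tripod. Here a \emph{tripod} is a forest with at most three leaves in each component.

We use nice tree decompositions with nodes that introduce edges and with an empty root bag~\cite[Chapter~7]{CFK}. For a fixed width $w$, label the vertices with $1,\ldots,w+1$ so that the labels in each bag are distinct. A decomposition then becomes a tree over a finite alphabet. By Courcelle's theorem~\cite{Co}, the decompositions of graphs that satisfy a given monadic second-order (MSO) sentence are recognized by a finite tree automaton, which can be constructed. In particular, we can decide whether the sentence holds in some graph of treewidth at most $w$.

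Comparing $\fvs$ with $\cfvs$ needs an additional argument. We truncate the tables of a dynamic program, as in the method of finite integer index~\cite{BA}. A subset of $\mathbb{N}^2$ is \emph{linear} if it has the form $\{z_0+n_1z_1+\cdots+n_mz_m : n_i\in\mathbb{N}\}$ with all $z_i\in\mathbb{N}^2$.

\begin{lemma}\label{l-linear}
Suppose that $\HH$ covers every pair, and let $w\geq 1$. The set of pairs $(\fvs(G),\cfvs(G))$, taken over the reduced $\HH$-free graphs of treewidth at most $w$, is a finite union of linear sets that can be computed from $\HH$ and $w$.
\end{lemma}

\begin{proof}
Let $G$ be such a graph. If $Y$ is a feedback vertex set and $G[Y]$ has $m$ components, then
\begin{equation}\label{e-repair}
\cfvs(G)\leq|Y|+Lm.
\end{equation}
Indeed, a component without a branch vertex lies in a thread and can be replaced by an end of that thread. After this, Lemma~\ref{l-distance} lets us join the components by paths of length less than $L$.

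For a node $u$ of a decomposition of $G$, let $B_u$ be its bag, let $G_u$ be the graph introduced in its subtree, and put $V_u=V(G_u)\setminus B_u$. A \emph{partial solution} is a set $X\subseteq V(G_u)$ such that $G_u-X$ is a forest, and either $G_u[X]$ is connected or each of its components meets $B_u$. Its \emph{cost} is $|X\cap V_u|$. Its \emph{state} records $X\cap B_u$, the partition of $B_u$ given by the components of $G_u[X]$ and $G_u-X$, and whether $G_u[X]$ has a component that misses $B_u$. There are finitely many states. The standard dynamic program stores the least cost for each state. Each entry is a minimum, over compatible states of the children, of the sum of their entries plus $0$ or $1$.

Put $D=w+1+L(w+3)$. We modify the program: after computing a table, discard each entry that exceeds the least entry by more than $D$. Every remaining entry is still the cost of a partial solution with that state. We claim that the least entry at the root is still $\cfvs(G)$.

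Let $W$ be a minimum connected feedback vertex set, and let $X$ be any partial solution at $u$. Then $Y=(W\setminus V_u)\cup B_u\cup X$ is a feedback vertex set, because $B_u$ separates $V_u$ from the rest of $G$. All but at most two components of $G[Y]$ meet $B_u$, so there are at most $w+3$ of them. By~(\ref{e-repair}),
\[
|W\cap V_u|\leq|X\cap V_u|+D.
\]
By induction from the leaves, the entry for the state of $W\cap V(G_u)$ is therefore at most $|W\cap V_u|$ and is never discarded. This proves the claim. The same argument applies to $\fvs(G)$ if we drop the connectivity conditions.

Subtract the least entry from every table. There are finitely many such normalized tables. The symbol at a node and the normalized tables of its children determine its own normalized table. They also determine the nonnegative \emph{increment} by which its least entry exceeds the sum of the least entries of the children. So each of the two programs is a finite tree automaton, and the optimum is the sum of the increments along its run.

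Take the product of these two automata with one that recognizes reduced $\HH$-free graphs. Its accepting runs are the derivation trees of a context-free grammar. Let a transition with increments $\alpha$ and $\beta$ produce the word $\mathtt{a}^\alpha\mathtt{b}^\beta$. The set in the lemma is then the set of letter counts of a context-free language. By Parikh's theorem~\cite{Pa}, it is a computable finite union of linear sets. \qed
\end{proof}

\noindent
{\bf Theorem~\ref{t-compute}.}
{\it For every finite family $\HH$, the poc-fvs for $\HH$-free graphs is rational or infinite. There is an algorithm that, given $\HH$, computes this value and decides whether the poc-fvs is identical, additive, multiplicative or unbounded.}

\begin{proof}
Butterflies have treewidth~$2$, and being an $\HH$-free butterfly whose path has length $2h+1$ is an MSO property. So we can decide whether $\HH$ covers every pair. If it does not, the poc-fvs is infinite. Assume that it does, so that the poc-fvs is finite.

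By Theorem~\ref{t-critical}, the family $\HH'=\HH\cup\{K_5,K_{5,5}\}$ gives the same poc-fvs as $\HH$. A member of $\HH$ that is an induced subgraph of $B_{h+1,h+1,2h+1}$ is a tripod, and one that is an induced subgraph of $B_{3,3,2h+1}$ is the line graph of a tripod. By~\cite{LR}, the $\HH'$-free graphs have bounded treewidth. To compute a bound, test for $w=1,2,\ldots$ whether some $\HH'$-free graph has treewidth exactly $w+1$. This is decidable, as the excluded minors for treewidth at most $w$ can be computed~\cite{AGK} and yield an MSO sentence. Deleting a vertex lowers the treewidth by at most one, so the first $w$ for which the answer is negative is a valid bound.

Apply Lemma~\ref{l-linear} to $\HH'$ and $w$. Consider one of the linear sets, and write $z_i=(x_i,y_i)$, omitting zero vectors. We have $x_0\geq1$, and $x_i\geq1$ for $i\geq 1$ because the poc-fvs is finite. The supremum of $y/x$ over this set is $\max_i y_i/x_i$. The poc-fvs is the largest of these finitely many rational numbers, or $1$ if there are none. This also decides the identical case.

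By Theorem~\ref{t-additive}, it remains to decide whether some bouquet with $h$ petals is $\HH$-free. Consider the graph formed by one petal and its path $u\cdots v$, with $v$ marked. Such marked graphs are MSO-definable. They have treewidth at most~$3$, since deleting two vertices leaves a forest. As in Lemma~\ref{l-copy}, whether either of the two resulting bouquets is $\HH$-free can be read off from the isomorphism classes of the induced subgraphs that contain $v$ and have at most $h+1$ vertices. This is a first-order condition that can be computed from $\HH$. Hence the existence of an $\HH$-free bouquet with $h$ petals is decidable. \qed
\end{proof}

\end{document}
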